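\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\T{\mathcal{T}}
\def\E{\mathcal{E}}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title{Long rays and large cells in Gilbert's isotropic tessellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Gilbert's original tessellation, in which rays grow in uniformly random directions from Poisson seeds of intensity $\lambda$ and stop on meeting other rays. The length $L$ of a typical ray was known to have an exponentially bounded tail. We prove that $\log\Pr\{L\ge t\}=-2\gamma\sqrt\lambda\,t+O(\log t)$ for an absolute constant $0<\gamma<\infty$. The same constant acts as a surface tension: a large convex set $K$ is missed by the tessellation with probability $\exp\{-\lambda\,\mathrm{Area}(K)-(\gamma+o(1))\sqrt\lambda\,\Per(K)\}$. This gives two--term asymptotics for the tail of the cell area, and it solves Kendall's problem for the model: cells of large area are asymptotically circular. Cells of large perimeter, by contrast, are needles. We also show that a long ray is flanked by other long rays, almost parallel to it. The proofs rest on a local event which decouples the two sides of a line, and on convolution inequalities for its probability.
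\end{abstract}

\maketitle

\section{Introduction}

Scatter \emph{seeds} over the plane as a stationary Poisson process of intensity $\lambda$, and give each an independent direction, uniform on $[0,\pi)$. At time zero every seed sends out two opposite \emph{rays} along its direction, at unit speed. A ray stops on arriving at a point that another ray has already passed. The two rays of a seed make up its \emph{segment}, and the union $\T$ of all segments divides the plane into convex cells. This is Gilbert's model for needle--shaped crystals \cite{gil}.

The main question has always been the law of the final length $L$ of a typical ray. Gilbert gave a mean field approximation, which Mackisack and Miles \cite{mm} adapted to a rectangular version with only two directions. Burridge, Cowan and Ma \cite{bcm} removed half of the blocking rules from that version and obtained exact results, later extended in \cite{bc}. For the full rectangular version, Ewers and Turova \cite{et} placed the tail of the segment length between two exponentials, without showing that the rates agree.

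Less is known about the isotropic model. Schreiber and Soja \cite{ss} proved $\Pr\{L\ge t\}\le Ce^{-ct}$ and deduced limit theorems for large windows. We know of no exponential lower bound, and of no result on the shape of large cells. The rectangular arguments do not carry over, because they shelter a long ray behind rays exactly parallel to it. In the isotropic model every sheltering segment is itself heading for the line that it shelters. The obvious alternative, clearing away all seeds that might interfere, has probability only $e^{-\pi\lambda t^2}$.

We show that the tail has an exact exponential rate, and that this rate also governs the large cells. From now on $\lambda=1$; for general $\lambda$, divide all lengths by $\sqrt\lambda$. The letters $c$ and $C$ denote positive absolute constants which may change from line to line.

\begin{theorem}\label{rays}
There is a constant $\gamma\in(0,\infty)$ such that
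\[
t^{-C}e^{-2\gamma t}\le\Pr\{L\ge t\}\le Ct^6e^{-2\gamma t},\qquad t\ge2 .
\]
\end{theorem}

Our second result gives the asymptotics of the capacity functional of $\T$ on convex sets. Write $|K|$ for area, $\Per(K)$ for perimeter, and
\[
g(s):=(s\log s)^{2/3}.
\]
An interval of length $t$ counts as a polygon with two sides and perimeter $2t$.

\begin{theorem}\label{holes}
For every compact convex set $K$ with $\Per(K)\ge2$,
\[
\Bigl|\,\log\Pr\{\T\cap K=\emptyset\}+|K|+\gamma\Per(K)\Bigr|\le Cg(\Per(K)).
\]
If $K$ is a convex polygon with at most $n$ sides, of any size, the left--hand side is at most $Cn\log(2+\Per(K))$.
\end{theorem}

D.~G.~Kendall conjectured that cells of large area in an isotropic Poisson line tessellation are nearly circular. This was proved by Kovalenko \cite{kov} and extended by Hug, Reitzner and Schneider \cite{hrs}. Theorem \ref{holes} lets us answer the same question for Gilbert's model.

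\begin{theorem}\label{cells}
Let $Z$ be either the typical cell or the cell containing the origin.
\begin{itemize}
\item[(a)] As $A\to\infty$,
\[
\log\Pr\{|Z|\ge A\}=-A-2\gamma\sqrt{\pi A}+O\bigl(A^{1/3}(\log A)^{2/3}\bigr).
\]
\item[(b)] Given $|Z|\ge\pi r^2$, the inradius and the circumradius of $Z$ both lie within $Cr^{5/6}(\log r)^{1/3}$ of $r$, with probability tending to $1$ as $r\to\infty$.
\item[(c)] Given $\Per(Z)\ge S$, the minimal width of $Z$ is at most $CS^{-1/3}(\log S)^{2/3}$, with probability tending to $1$ as $S\to\infty$.
\end{itemize}
\end{theorem}

In Section \ref{Quiet} we introduce \emph{quiet intervals} and define $\gamma$. Section \ref{Split} contains the key step, a splitting inequality which shows that $\gamma$ is finite. Theorems \ref{rays} and \ref{holes} are proved in Section \ref{Holes}, and Theorem \ref{cells} in Section \ref{Cells}. In Section \ref{Escort} we reverse the splitting inequality, up to logarithms. This shows that long rays occur in nearly parallel bundles, and that the probability of a quiet interval carries a power--law correction with an explicit exponent.

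\section{Quiet intervals}\label{Quiet}

Let $\Pi$ be the Poisson process of seeds, with intensity measure $dz\,d\phi/\pi$, and let $B(x,r)$ be the open disc with centre $x$ and radius $r$. We ignore null events, such as two rays arriving at a point simultaneously, or three seed lines being concurrent. We shall use the Mecke formula \cite[Theorem 4.4]{lp}. It says that the expected sum of $f(z_1,\dots,z_k,\Pi)$ over $k$--tuples of distinct seeds is the integral of $\mathbb{E}f(z_1,\dots,z_k,\Pi\cup\{z_1,\dots,z_k\})$ against the $k$--fold intensity measure.

\vspace{.4cm}\textbf{Visits:} Let $X$ be a locally finite set of seeds. A seed $z$ \emph{visits} a point $x$ of its line if $x$ belongs to its segment, and the \emph{time} of the visit is $|x-z|$. In particular $z$ visits its own position at time $0$. The growth rule reads as follows.
\begin{quote}
The seed $z$ visits $x$ unless some point $y$ strictly between $z$ and $x$ is visited by a seed $z'$ with $|y-z'|<|y-z|$.
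\end{quote}
Here $B(y,|y-z'|)\subset B(x,|x-z|)$, and $z'$ lies in the larger disc but not in the smaller. So the rule determines all visits, by induction on the number of seeds in $B(x,|x-z|)$. Moreover,
\begin{equation}\label{local}
\text{whether $z$ visits $x$ depends only on the seeds in }B(x,|x-z|).
\end{equation}
This is the recursion of the algorithm \textsf{block} in \cite{bcm}, and (\ref{local}) is a form of the finite propagation speed used in \cite{ss}.

\vspace{.4cm}\textbf{Early visits:} Let $I=[a,b]$ be a straight interval in the plane, with midpoint $m$ and length $2r$. We call $B(m,r)$ the \emph{disc of $I$}. A visit to $x$ at time $s$ is \emph{early} for $I$ if
\[
s+|x-m|<r .
\]
For $x\in I$ this means $s<\min(|x-a|,|x-b|)$. We say that $I$ is \emph{quiet} if none of its points receives an early visit.

Subintervals of a quiet interval are quiet. Early visits are made by seeds in the disc of $I$, and by (\ref{local}) they depend on no other seeds. If a visit by $z$ to $x$ is early, then so is any visit to a point $y\in[z,x]$ at a time not exceeding $|y-z|$. These facts allow the two sides of $I$ to be separated.

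\begin{lemma}\label{decouple}
Let $H$ be an open half--plane bounded by the line of $I$. Suppose that in $X$ no seed outside $H$ pays an early visit to $I$ before time $s_0\le\infty$. Then, up to and including time $s_0$, the early visits by seeds of $H$ to points of $H\cup I$ are the same in $X$ as in $X\cap H$. In particular:
\begin{itemize}
\item[(a)] if $I$ is quiet for $X$, then it is quiet for $X\cap H$;
\item[(b)] if $I$ is quiet for $X\cap H$, then the first early visit to $I$ in $X$, if there is one, is made by a seed outside $H$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a possible early visit by $z\in H$ to $x\in H\cup I$, with $|x-z|\le s_0$. Every $y$ strictly between $z$ and $x$ lies in $H$. A seed outside $H$ that visited $y$ before time $|y-z|$ would have paid an early visit to the line of $I$, and hence to $I$, before time $s_0$. So only seeds of $H$ can block $z$. Their blocking visits are of the kind under consideration, and the first claim follows by induction on the number of seeds in $B(x,|x-z|)$. For (a) take $s_0=\infty$. For (b) let $s_0$ be the time of the first early visit to $I$.
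\end{proof}

Let $\E(I,H)$ be the event that $I$ is quiet for $\Pi\cap H$. It depends only on the seeds in the half--disc erected on $I$ in $H$. Its probability is a function $p(t)$ of the length $t$ of $I$. By Lemma \ref{decouple}, $I$ is quiet for $\Pi$ exactly when both one--sided events occur, and this has probability $p(t)^2$. Thus $p(t)^2$ is the chance that two test rays, aimed at each other from a distance $t$, both reach the midpoint.

\vspace{.4cm}\textbf{The constant $\gamma$:} We have $p(t)>0$, since the half--disc may be empty. We have $p(t)<1$, since it may contain a single seed, close to $m$ and aimed at $I$. Cutting $I$ in two gives subintervals with disjoint half--discs, so
\[
p(s+t)\le p(s)\,p(t).
\]
Hence $p$ is decreasing, and Fekete's lemma gives
\begin{equation}\label{gamma}
\gamma:=\lim_{t\to\infty}\frac{-\log p(t)}{t}=\sup_{t>0}\frac{-\log p(t)}{t}\in(0,\infty].
\end{equation}

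To obtain $L$, add to $\Pi$ a test seed at the origin, with horizontal direction. Its eastward ray has $L\ge t$ exactly when no point $(y,0)$ with $0<y<t$ is visited before time $y$. By (\ref{local}), such visits are the same with or without the test seed. Taking $I=[0,t]\times\{0\}$, we get
\begin{equation}\label{sandwich}
\Pr\{\T\cap I=\emptyset\}\le\Pr\{L\ge t\}\le p(t)^2 .
\end{equation}

\section{A splitting inequality}\label{Split}

The Cowan--Ma recurrence of \cite{bcm} splits the half--Gilbert problem, at the seed closest to the test ray, into two copies of itself. We borrow this idea in the form of an inequality. A single seed, very close to $I$ and very nearly parallel to it, turns two quiet intervals into one.

\begin{lemma}\label{split}
For all sufficiently large $t$,
\[
p(t)\ge c\,t^{-3}\int_{0.45t}^{0.55t}p(s)\,p(t-s)\,ds .
\]
\end{lemma}

\begin{proof}
Put $t=2R$ and $I=[-R,R]\times\{0\}$. Let $\Delta$ be the disc of $I$ and $H$ the upper half--plane. Consider lines $\Lambda$ which pass above the origin at a distance $d\in[1/R,2/R]$, with inclination $|\phi|\le1/(2R^2)$. The chord $[a,b]$ that such a line cuts from $\Delta$, with $a$ on the left, lies strictly between heights $0$ and $3/R$.

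Call a seed $z$ a \emph{candidate} if its line $\Lambda$ is of this kind and $s:=|z-a|\in[0.9R,1.1R]$. Write $H_z$ for the open half--plane above $\Lambda$. A candidate is \emph{good} if
\begin{itemize}
\item no seed of $\Delta\cap H$ lies below $\Lambda$, and
\item both $\E([a,z],H_z)$ and $\E([z,b],H_z)$ occur.
\end{itemize}
These three requirements concern disjoint regions. The first region has area at most $6$, and $|z-b|\le t-s$. In the coordinates $(d,\phi,s)$ the seeds have constant intensity $1/\pi$. By the Mecke formula, the expected number of good candidates is at least
\[
\frac{e^{-6}}{\pi R^3}\int_{0.9R}^{1.1R}p(s)\,p(t-s)\,ds .
\]
It remains to show that a good candidate forces $\E(I,H)$, and that there is at most one.

Let $z$ be good, and put $X=(\Pi\cap H_z)\cup\{z\}$. This set agrees with $\Pi\cap H$ inside $\Delta$, so the two sets have the same early visits for $I$. The seed $z$ is in neither of the open discs of $[a,z]$ and $[z,b]$. Hence both intervals are quiet for $X$, and $z$ visits all points up to their midpoints.

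Suppose that a seed $z'\in X$ pays an early visit to $I$. Then $z'\ne z$, because $\Lambda$ misses $I$. On its way, $z'$ visits a point $w\in\Lambda$ at a time $s'<R-|w|$. So $w\in[a,b]$, and $s'$ is smaller than both $|w-a|$ and $|w-b|$. As the two intervals are quiet, $s'\ge|w-z|$. Therefore $w$ is nearer to $z$ than to $a$ or $b$, and $z$ has already visited $w$. The ray from $z'$ stops there, a contradiction. So $\E(I,H)$ occurs.

Finally, suppose that $z_1$ and $z_2$ are distinct good candidates. Each lies above the line of the other, so the lines cross at a point $w$ whose abscissa is between theirs. Both seeds are within $0.11R$ of the origin, so $|w-z_i|\le0.23R$. The midpoints mentioned above are at least $0.44R$ from $z_i$. Thus each $z_i$ visits points just beyond $w$. These visits are early for $I$, so both take place in $\Pi\cap H$. But two rays cannot both pass through $w$.
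\end{proof}

The factor $t^{-3}$ is cheap enough to be paid at every doubling of scale.

\begin{lemma}\label{rate}
The constant $\gamma$ is finite, and
\begin{equation}\label{pbounds}
e^{-\gamma t}\le p(t)\le C(1+t)^3e^{-\gamma t},\qquad t>0.
\end{equation}
Moreover, the function $v(t):=p(t)e^{\gamma t}$ satisfies
\begin{equation}\label{vint}
\int_0^Tv(t)\,dt\le CT^3,\qquad T\ge1.
\end{equation}
\end{lemma}

\begin{proof}
For $\beta\ge0$ put $J_\beta(T)=\int_T^{1.1T}p(t)e^{\beta t}\,dt$. If $s,s'\in[T,1.1T]$, then $s/(s+s')\in[0.45,0.55]$. So Lemma \ref{split} gives $J_\beta(2T)\ge cT^{-3}J_\beta(T)^2$ for $T\ge T_0$, with $c$ and $T_0$ independent of $\beta$. The function $j_\beta(T)=cJ_\beta(T)/(8T^3)$ therefore satisfies
\[
j_\beta(2T)\ge j_\beta(T)^2,\qquad T\ge T_0.
\]
If $j_\beta(T)>1$ for some $T\ge T_0$, then $J_\beta(2^kT)$ grows exponentially in $2^kT$. By (\ref{gamma}), this forces $\beta>\gamma$.

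Since $p>0$, we have $j_\beta(T_0)>1$ for large $\beta$. Hence $\gamma<\infty$. Taking $\beta=\gamma$, we find that $j_\gamma(T)\le1$ for all $T\ge T_0$, and summing over a geometric sequence of scales gives (\ref{vint}). As $p$ decreases, $v(t)\le e^\gamma\int_{t-1}^tv(s)\,ds$ for $t\ge1$. This gives the upper bound in (\ref{pbounds}). The lower bound is part of (\ref{gamma}).
\end{proof}

{\sc Remark 1:} \emph{By (\ref{pbounds}), $-t^{-1}\log p(t)$ underestimates $\gamma$ by at most $(3\log(1+t)+C)/t$. Thus $\gamma$ can be approximated from a bounded problem, concerning the seeds in one half--disc.}

\section{The chance that a convex set is missed}\label{Holes}

We prove Theorem \ref{holes} first for a convex polygon $K$ with at most $n$ sides.

\vspace{.4cm}\textbf{The upper bound:} If $\T$ misses $K$, then $K$ contains no seed and all its sides are quiet. By Lemma \ref{decouple}(a), the event $\E$ occurs for each side and its outer half--plane. The outer half--discs are disjoint from each other and from $K$. If the sides have lengths $t_i$, then (\ref{pbounds}) gives
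\[
\Pr\{\T\cap K=\emptyset\}\le e^{-|K|}\prod_ip(t_i)\le e^{-|K|-\gamma\Per(K)}\bigl(C(1+\Per(K))^3\bigr)^n .
\]

\vspace{.4cm}\textbf{Building a cell around $K$:} For the lower bound we surround $K$ by quiet intervals. These delay the outside rays, which leaves time for a few seeds placed near the corners to close a cell.

Put $N=\max(\Per(K),N_0)$, where $N_0$ is a large absolute constant, and set
\[
\varepsilon=N^{-1},\qquad\eta=N^{-10}.
\]
Around each vertex of $K$ take the $3\times3$ block of squares of the lattice $\varepsilon\mathbb{Z}^2$ whose middle square contains that vertex. Let $F$ be the convex hull of these blocks. Then
\[
K+B(0,\varepsilon)\subset F\subset K+B(0,3\varepsilon).
\]
The polygon $F$ has $k\le4n$ vertices $a_1,\dots,a_k$, all in the lattice, and diameter at most $N$. Consequently its sides have lengths $\ell_i\in[\varepsilon,N]$, and its angles have sine at least $N^{-4}$. Also, a vertex not on a given side is at least $N^{-3}$ from the line of that side.

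Let $U$ be the closed $\varepsilon$--neighbourhood of $F$, so that $|U|\le|K|+5$. Let $I_i$ be the side $[a_i,a_{i+1}]$ moved outwards by $\varepsilon$, and let $H_i$ be the open half--plane beyond $I_i$. The half--discs on the $I_i$ are disjoint from each other and from $U$.

Now raise the midpoint of every side of $F$ outwards by $\eta/2$. This replaces each side by a \emph{roof} of two sides, with base angles between $N^{-11}/2$ and $N^{-9}$. The result is a convex $2k$--gon whose angles all have sine at least $N^{-11}/2$. On each of its sides, mark the point at distance $\eta/2$ from the end which is a vertex of $F$. The \emph{box} of that side is the set of seeds with position within $N^{-30}$ of the marked point and direction within $N^{-30}$ of that of the side. The boxes are disjoint, and each has measure $2N^{-90}$.

Choose any one seed from each box. Compared with the unperturbed polygon, the intersections of consecutive lines move by $O(N^{-18})$ and the angles change by $O(N^{-30})$. So the $2k$ lines bound a convex $2k$--gon $Q\subset U$ with these properties:
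\begin{itemize}
\item its vertices are within $\eta$ of the corresponding vertices and midpoints of $F$, so $K$ lies in its interior;
\item each seed lies on its own side of $Q$, within $\eta$ of the vertex of $F$ at which that side begins or ends.
\end{itemize}

Let $\mathcal{G}$ be the event that all the $\E(I_i,H_i)$ occur, and that $U$ contains exactly $2k$ seeds, one in each box. By independence and (\ref{pbounds}),
\begin{align*}
\Pr(\mathcal{G})&=e^{-|U|}(2N^{-90})^{2k}\prod_ip(\ell_i)\\
&\ge\exp\{-|K|-\gamma\Per(K)-Cn\log N\}.
\end{align*}
The lower bound for polygons is therefore a consequence of the next lemma.

\begin{lemma}
On $\mathcal{G}$, no interior point of $Q$ is visited.
\end{lemma}

\begin{proof}
Call the seeds in $U$ \emph{inner} and all others \emph{outer}. For $x\in\partial Q$, let $\tau(x)$ be the distance from $x$ to the seed of the side containing $x$. A \emph{breach} is a visit to such an $x$ by an outer seed before time $\tau(x)$. Almost surely no outer line passes through a vertex of $Q$. Let $s_0\le\infty$ be the time of the first breach.

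The line of an inner seed meets $Q$ only in its own side. So, until time $s_0$, the inner rays run unobstructed along their sides, and every outer ray that reaches $\partial Q$ is stopped there. Hence
\begin{equation}\label{sealed}
\text{no interior point of $Q$ is visited before time }s_0 .
\end{equation}
It suffices to show that $s_0=\infty$.

Suppose instead that the first breach is made by $z$, at a point $x$ of the roof over $[a_i,a_{i+1}]$. Choose coordinates in which $a_i=(0,0)$, $a_{i+1}=(\ell,0)$, and $F$ lies below the axis. Then $I_i=[0,\ell]\times\{\varepsilon\}$. There is a point $x^*=(\xi,0)$ with $0\le\xi\le\ell$ such that
\[
|x-x^*|\le\eta,\qquad\tau(x)\le\mu+2\eta,\qquad\text{where }\mu:=\min(\xi,\ell-\xi).
\]
In particular $|z-x^*|<\mu+3\eta$.

\emph{First, $z\in H_i$.} By (\ref{sealed}), $z$ lies above the line of the side of $Q$ that contains $x$. This line has slope at most $2N^{-9}$ in absolute value, so the height of $z$ exceeds $-N^{-7}$. Suppose that the height is at most $\varepsilon$. If the abscissa of $z$ is in $[0,\ell]$, then $z\in U$. If it is negative, then
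\[
|z-a_i|^2\le|z-x^*|^2-\xi^2\le(\mu+3\eta)^2-\mu^2<\varepsilon^2,
\]
and again $z\in U$. The case of abscissa greater than $\ell$ is symmetric. Since $z$ is outer, its height must exceed $\varepsilon$.

\emph{Second, $I_i$ receives an early visit before time $s_0$.} On its way to $x$, the seed $z$ visits a point $w=(w_1,\varepsilon)$ at a time $s<s_0$, and $s+|w-x^*|<\mu+3\eta$. With $u=|w_1-\xi|\le N$, we have
\[
|w-x^*|=\sqrt{u^2+\varepsilon^2}\ge u+\tfrac13N^{-3}>u+3\eta .
\]
So $s+u<\mu$. The distance from $w$ to the midpoint of $I_i$ is at most $u+\ell/2-\mu$. Hence this visit is early for $I_i$.

\emph{Third, this is impossible.} By Lemma \ref{decouple}(b), a seed $z'\notin H_i$ pays an early visit to $I_i$ before time $s_0$. The seed $z'$ and its path to $I_i$ lie in the disc of $I_i$. A point $(y_1,y_2)$ of this disc with $|y_2|\le\eta$ satisfies $y_1(\ell-y_1)>(\varepsilon-\eta)^2$, whence
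\begin{equation}\label{ends}
\min(y_1,\ell-y_1)>\tfrac12N^{-3}.
\end{equation}
If $z'$ has height in $[-\eta,\varepsilon]$, then $z'\in U$, so $z'$ is within $\eta$ of a vertex of $F$. But (\ref{ends}) excludes $a_i$ and $a_{i+1}$, and the other vertices have height at most $-N^{-3}$. So $z'$ has height below $-\eta$. Its path then crosses the strip $|y_2|\le\eta$ upwards, at abscissae satisfying (\ref{ends}). It therefore crosses the roof from below, away from the ends of the roof. Just before doing so it is in the interior of $Q$, contrary to (\ref{sealed}).
\end{proof}

Theorem \ref{rays} now follows from (\ref{sandwich}), using (\ref{pbounds}) for the upper bound and the case $n=2$ above for the lower bound.

\vspace{.4cm}\textbf{General convex sets:} Let $K$ have perimeter $S\ge2$, and put
\[
n=n(S):=4+\bigl\lceil S^{2/3}(\log S)^{-1/3}\bigr\rceil .
\]
Divide $\partial K$ into at most $2n$ arcs, each of length at most $S/n$ and each turning through at most $2\pi/n$. Every arc lies within $\delta:=2\pi S/n^2$ of its chord. The chords form a polygon $K_-$ with
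\begin{equation}\label{approx}
K_-\subset K\subset K_+:=K_-+[-\delta,\delta]^2 .
\end{equation}
Both polygons have at most $2n+4$ sides. Their areas and perimeters differ by at most $C\delta S\le Cg(S)$, and also $n\log(2+S)\le Cg(S)$. The event $\{\T\cap K=\emptyset\}$ decreases as $K$ increases, so the bounds for $K_-$ and $K_+$ complete the proof of Theorem \ref{holes}.

\section{Large cells}\label{Cells}

We first record the standard structure of the cells. By the exponential tail of $L$, only finitely many segments meet any bounded set. Each end of a segment lies in the interior of another segment, so the cells have no reflex corners and are convex. They are also bounded. Indeed, an unbounded convex cell would contain arbitrarily long intervals $[a,b]$, with $a$ fixed and $a,b\in k^{-1}\mathbb{Z}^2$ for some integer $k$. Theorem \ref{holes} and the Borel--Cantelli lemma exclude this.

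Let $Z_0$ be the cell containing the origin, and $Z_{\rm typ}$ the typical cell. Each seed creates two vertices, so the cells have a finite positive intensity $\rho$. For translation--invariant sets $\mathcal{A}$ of polygons we have the usual relation
\begin{equation}\label{typ}
\Pr\{Z_{\rm typ}\in\mathcal{A}\}=\rho^{-1}\,\mathbb{E}\bigl(|Z_0|^{-1}\mathbf{1}\{Z_0\in\mathcal{A}\}\bigr).
\end{equation}

We pass from fixed sets to the random set $Z_0$ by counting polygonal skeletons. This is the method of the planar Wulff construction \cite{acc,dks}.

\begin{lemma}\label{count}
For all $A\ge1$ and all sufficiently large $S$,
\[
\Pr\{|Z_0|\ge A,\ \Per(Z_0)\ge S\}\le\exp\{-A-\gamma S+Cg(S)\}.
\]
The same bound holds for $Z_{\rm typ}$.
\end{lemma}

\begin{proof}
Suppose that $|Z_0|\ge A$ and $\Per(Z_0)\in[j,j+1)$, for a large integer $j$. As in (\ref{approx}), inscribe in $Z_0$ a polygon with at most $2n(j)$ vertices, within Hausdorff distance $Cg(j)/j$ of $Z_0$.

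The inradius of a convex set is at least its area divided by its perimeter. So $Z_0$ contains a disc of radius $1/(j+1)$. Move each vertex of the polygon a fraction $j^{-2}$ of the way towards the centre of this disc, and then to a nearest point of $j^{-4}\mathbb{Z}^2$. The new points are interior to $Z_0$, and each has moved at most $2/j$. Their convex hull $K$ is missed by $\T$, and Steiner's formula gives
\[
|K|\ge A-Cg(j),\qquad j-C\le\Per(K)\le j+1 .
\]
The vertices of $K$ lie within distance $j$ of the origin, so there are at most $(Cj^{10})^{2n(j)}\le e^{Cg(j)}$ possibilities for $K$. By Theorem \ref{holes}, the supposed event has probability at most $\exp\{-A-\gamma j+Cg(j)\}$. Sum over $j\ge\lfloor S\rfloor$. For $Z_{\rm typ}$, use (\ref{typ}) and $A\ge1$.
\end{proof}

\vspace{.2cm}\textbf{Cells of large area:} Put $A=\pi r^2$. The isoperimetric inequality allows us to take $S=2\pi r$ in Lemma \ref{count}, and this gives the upper bound in Theorem \ref{cells}(a). For $Z_0$, the lower bound is Theorem \ref{holes} applied to the disc of radius $r$ about the origin. For $Z_{\rm typ}$ it follows from
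\[
\Pr\{|Z_{\rm typ}|\ge A\}\ge\frac{\Pr\{|Z_0|\ge A\}-\Pr\{|Z_0|\ge2A\}}{2\rho A},
\]
in which the subtracted term is negligible by the upper bound.

For (b), take $S=2\pi r+C_1g(r)$ in Lemma \ref{count}, where $C_1$ is a large constant, and divide by the lower bound in (a). We find that
\[
\Pr\{\Per(Z)\ge S\mid|Z|\ge\pi r^2\}\le e^{-g(r)}
\]
for large $r$. Suppose then that $|Z|\ge\pi r^2$ and $\Per(Z)<S$. Bonnesen's inequality \cite{oss} for the circumradius $r_+$ and the inradius $r_-$ gives
\[
\pi^2(r_+-r_-)^2\le\Per(Z)^2-4\pi|Z|\le Crg(r).
\]
Since $r_+\ge r$ and $r_-\le S/(2\pi)$, both radii are within $C\sqrt{rg(r)}$ of $r$. This proves (b).

\vspace{.4cm}\textbf{Cells of large perimeter:} If $\T$ misses an interval of length $S/2$ through the origin, then $\Per(Z_0)\ge S$. So
\[
\Pr\{\Per(Z_0)\ge S\}\ge S^{-C}e^{-\gamma S}.
\]
On the other hand, with $A=C_2g(S)$ and $C_2$ large, Lemma \ref{count} gives
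\[
\Pr\{|Z|\ge A,\ \Per(Z)\ge S\}\le e^{-\gamma S-g(S)}
\]
for both cells. It follows that $\Pr\{|Z_0|<A,\ \Per(Z_0)\ge S\}\ge S^{-C}e^{-\gamma S}$. By (\ref{typ}), the same lower bound holds for $Z_{\rm typ}$, with a larger $C$. Hence, given $\Per(Z)\ge S$, we have $|Z|<C_2g(S)$ with probability tending to $1$.

The area of a convex set is at least half the product of its diameter and its minimal width. Its diameter is at least its perimeter divided by $\pi$. So the minimal width is at most $Cg(S)/S$, which proves (c).

\section{Escorts and the power--law correction}\label{Escort}

Lemma \ref{split} used a nearly parallel seed as one way of keeping an interval quiet. We now show that such seeds are almost always present. This has two consequences.

\begin{theorem}\label{escort}
Given $L\ge t$, the following holds with probability $1-O(1/t)$. On each side of the test ray there is a piece of another segment which has length at least $t/(80\log t)$, lies within $Ct^{-1}\log t$ of the ray, and makes an angle at most $Ct^{-2}\log t$ with it.
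\end{theorem}

\begin{theorem}\label{power}
For all sufficiently large $T$,
\[
\frac{cT^3}{(\log T)^2}\le\int_0^Tp(t)e^{\gamma t}\,dt\le CT^3 .
\]
\end{theorem}

So $p(t)$ is of order $t^2e^{-\gamma t}$ on average, up to logarithms. In particular, the probability $p(t)^2$ of a head--on meeting is not asymptotic to a pure exponential, unlike the $\mathrm{sech}^2$ tails produced by mean field analysis \cite{mm,bcm}.

We return to $I=[-R,R]\times\{0\}$ and the upper half--plane $H$, and work with the seeds $\Pi\cap H$. Fix $M\ge100$ and let $R$ be large, depending on $M$. Put
\[
\kappa=R/20,\qquad h=M\log R/R,\qquad W=[-\kappa,\kappa]\times[0,h].
\]
An \emph{escort} is a seed with abscissa in $[-R/4,R/4]$, height in $(0,5h]$, and direction satisfying $|\sin\phi|\le40h/R$. The intensity of escorts per unit abscissa is at most $Ch^2/R$.

\vspace{.4cm}\textbf{The strip $W$ is entered:} Suppose that $\E(I,H)$ occurs and that no point of $W$ is visited by time $\kappa$. Then $W$ contains no seed, and its top side is quiet. The parts of $I$ to the left and right of $W$ are quiet too. The three upper half--discs and $W$ have disjoint interiors. By Lemma \ref{decouple}(a) and (\ref{pbounds}), the probability of this event is at most
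\begin{equation}\label{avoid}
e^{-2\kappa h}\,p(2\kappa)\,p(R-\kappa)^2\le CR^{9-M/10}e^{-2\gamma R}.
\end{equation}

\vspace{.2cm}\textbf{A descending path:} Suppose next that $\E(I,H)$ occurs and that a point of $W$ is visited by time $\kappa$. From that point, follow the visiting segment downwards to its lower end. Change there to the segment that blocked it, and continue downwards in the same way. Chains of successive blockers are familiar from lilypond models \cite{hir}; the point here is that the chain always descends.

A blocking seed is closer to the junction than the blocked one. So, after a distance $u$, the path is on the segment of a seed at most $\kappa+u$ away. While $u\le\kappa$, the path is within $3\kappa$ of the origin, and the visits that form it occur by time $2\kappa$. These visits are early for $I$, so the path cannot reach the axis. It uses each segment at most once, and only finitely many seeds are in range. It can therefore be continued to length $\kappa$.

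The total descent is at most $h$. Hence the pieces with $|\sin\phi|>2h/\kappa$ have total length at most $\kappa/2$. The seed of any other piece is within $5\kappa$ of the origin, and its height is at most $h+2\kappa\cdot2h/\kappa=5h$. Thus
\begin{equation}\label{path}
\text{pieces of total length at least $\kappa/2$ belong to escorts.}
\end{equation}

\vspace{.2cm}\textbf{Cutting at the escorts:} Given escorts with abscissae $x_1<\dots<x_k$, cut $I$ at these abscissae, and put $x_0=-R$ and $x_{k+1}=R$. If $I$ is quiet, then so are the $k+1$ pieces. Their half--discs are disjoint and contain none of the $k$ given escorts. The Mecke formula therefore gives
\begin{multline}\label{cut}
\Pr\{\E(I,H)\text{ occurs and there are at least $k$ escorts}\}\\
\le e^{-2\gamma R}\Bigl(\frac{Ch^2}{R}\Bigr)^k\int\prod_{i=0}^kv(x_{i+1}-x_i)\,dx_1\cdots dx_k ,
\end{multline}
where the integral is over $-R/4<x_1<\dots<x_k<R/4$.

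\begin{proof}[Proof of Theorem \ref{power}]
The upper bound is (\ref{vint}). For the lower bound take $M=100$. For large $R$, the bound (\ref{avoid}) is less than $p(2R)/2$, by (\ref{pbounds}). So (\ref{path}), and (\ref{cut}) with $k=1$, give the reverse of Lemma \ref{split}:
\[
v(t)\le Ct^{-3}(\log t)^2\int_{3t/8}^{5t/8}v(s)\,v(t-s)\,ds
\]
for all large $t$. The function $f(t)=v(t)t^{-3}(\log t)^2$ therefore satisfies
\[
f(t)\le C_3\int_{3t/8}^{5t/8}f(s)f(t-s)\,ds
\]
for all large $t$ and some constant $C_3$.

Fix a large $T$, and put
\[
\delta=\int_{T/3}^Tf(t)\,dt,\qquad\Phi(S)=\int_{T/3}^Sf(t)e^{t/T}\,dt .
\]
Then $\Phi(T)\le e\delta$, and $\Phi(S)\le e\delta+C_3\Phi(S)^2$ for $S\ge T$. Since $v\ge1$, the continuous function $\Phi$ tends to infinity. So it takes the value $2e\delta$ at some $S\ge T$, which forces $\delta\ge1/(4eC_3)$. This is the required lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{escort}]
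Take $k=\lceil\log R\rceil$ in (\ref{cut}), and bound the last factor of the product by $CR^3$. The other $k$ gaps sum to at most $2R$. By (\ref{vint}), we have $\int_0^\infty v(s)e^{-\theta s}ds\le C\theta^{-3}$ for $0<\theta\le1$. With $\theta=k/R$, the integral in (\ref{cut}) is thus at most $CR^3e^{2k}(CR^3/k^3)^k$. So (\ref{cut}) is at most
\[
CR^3e^{-2\gamma R}\bigl(CM^2/\log R\bigr)^k ,
\]
which for large $R$ is smaller than the right--hand side of (\ref{avoid}).

Hence, outside an event of probability at most $CR^{9-M/10}e^{-2\gamma R}$, the event $\E(I,H)$ implies that (\ref{path}) holds and that there are fewer than $\log R$ escorts. One escort then supplies a piece of the path of length at least $R/(40\log R)$. This piece lies within $h$ of $I$.

Put $t=2R$, and place the test seed at the left end of $I$. If $L\ge t$, then $I$ is quiet for $\Pi$. The visits forming the piece are early, so by Lemma \ref{decouple} they occur in $\Pi$. They are unaffected by the test seed, which is outside the disc of $I$. The event $\E$ must also occur on the lower side of $I$, and it is independent of the upper side. So the probability that $L\ge t$ and that there is no suitable piece above the ray is at most
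\[
CR^{9-M/10}e^{-2\gamma R}\,p(t)\le Ct^{12-M/10}e^{-2\gamma t}.
\]
The same bound holds below the ray. Divide by the lower bound of Theorem \ref{rays}, and choose $M$ large.
\end{proof}

\section{Concluding comment}

One constant, defined by a problem in a half--disc, controls the long rays and the large cells of Gilbert's isotropic tessellation. We have not found a closed form for $\gamma$ or for $\mathbb{E}(L)$, and we have not determined the power of $t$ in Theorem \ref{rays}. The exponent in Theorem \ref{power} could be identified because cutting a quiet interval produces two events of the same kind. Cutting a test ray leaves one piece with a growing tip, and the exponent belonging to that tip remains open.

\end{document}
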